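\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Approximating the ball by polytopes with few facets:\\ a short proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kur proved that for $N\ge10^n$ some polytope with at most $N$ facets approximates the Euclidean ball in $\R^n$ with relative error at most $CN^{-2/(n-1)}$, in both symmetric difference and surface area deviation, where $C$ is absolute. We give a short elementary proof: start from a net, repeatedly intersect the polytope with a rotated copy of itself, and apply the pigeonhole principle. A second short argument recovers Kur's refined constant $0.968\ldots$ for $N\ge n^n$, with a smaller error term. It also lowers his constant for the surface area deviation from about $2.06$ to the same $0.968\ldots$.
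\end{abstract}

\section{Introduction}

Let $D$ be the Euclidean unit ball in $\R^n$, $n\ge2$. We write $|A|$ for volume and $|\partial A|$ for surface area. The relative symmetric difference and the relative surface area deviation of a polytope $P$ are
\[
\delta_v(P)=\frac{|P\sd D|}{|D|},\qquad
\delta_s(P)=\frac{|\partial(P\cup D)|-|\partial(P\cap D)|}{|\partial D|}.
\]
No inclusion between $P$ and $D$ is required. Put
\[
I=\int_0^1\frac{1-2^{-t}}{t}\,dt,\qquad
II=\int_0^\infty2^{-e^s}\,ds=\int_1^\infty\frac{2^{-t}}{t}\,dt,\qquad
\kappa=I+II\approx0.968 .
\]

\paragraph{Known results.}
For polytopes with $N$ facets that contain $D$, the least value of $\delta_v$ has order $nN^{-2/(n-1)}$ as $N\to\infty$ (Gruber \cite{Gr}, Zador \cite{Za}). Kur \cite{Kur} showed that the factor $n$ disappears when the inclusion is dropped. His main theorem has two forms.
\begin{itemize}
\item[(K1)] There is an absolute constant $C$ such that, for $n\ge2$ and $N\ge10^n$, some polytope with at most $N$ facets has $\delta_v\le CN^{-2/(n-1)}$ and $\delta_s\le4CN^{-2/(n-1)}$.
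\item[(K2)] For $N\ge n^n$, the coefficients $C$ and $4C$ can be replaced by $I+II+O(n^{-1/2})$ and $2I+II+\frac12+O(n^{-1/2})$, respectively \cite[Theorems 2.1 and 2.4]{Kur}.
\end{itemize}
The order is optimal, by lower bounds of Ludwig, Sch\"utt and Werner \cite{LSW} for $\delta_v$ and of Hoehner, Sch\"utt and Werner \cite{HSW} for $\delta_s$. Kur showed that $\lim_{N\to\infty}N^{2/(n-1)}\min\delta_v\ge1/4$, and Gorodzha, Hoehner and Kur \cite{GHK} recently raised this to $\log2-o(1)$. Hoehner and Kur \cite{HK} conjecture that the limit is $\kappa+o(1)$.

To my knowledge, Kur's argument is still the simplest available proof of the upper bounds, and both \cite{GHK} and \cite{HK} cite it for them. It intersects random slabs, expands the measure of a spherical cap asymptotically, and estimates a radial integral separately on seven ranges. The case $10^n\le N<n^n$ requires further modifications, which are sketched. The bound on $\delta_s$ uses the isoperimetric inequality.

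\paragraph{What is new.}
We give short, self-contained proofs of the following theorems, which imply (K1) and (K2). All implied constants are absolute.

\begin{theorem}\label{A}
For all $n\ge2$ and $N\ge10^n$ there is a polytope $P\subset\R^n$ with at most $N$ facets such that
\[
\delta_v(P)\le720\,N^{-2/(n-1)}\qquad\text{and}\qquad\delta_s(P)\le\tfrac32\,\delta_v(P).
\]
\end{theorem}

\begin{theorem}\label{B}
For all $n\ge2$ and $N\ge n^n$ there is a polytope $P\subset\R^n$ with at most $N$ facets such that
\[
\max\{\delta_v(P),\delta_s(P)\}\le\Bigl(\kappa+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)N^{-2/(n-1)}.
\]
\end{theorem}

The main novelty is the proof of Theorem~\ref{A}, which uses no random polytopes and no asymptotic estimates. It also shows where the factor $n$ goes. Doubling the number of facets $n-1$ times changes $N^{-2/(n-1)}$ only by a factor of $4$. A polytope that is far from every centred ball loses much volume when intersected with a suitable rotation of itself, and there is not enough excess volume for this to happen $n$ times in a row.

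Theorem~\ref{B} is needed only for the refined constant. It uses random halfspaces, as Kur does, but one monotonicity inequality replaces the cap expansions and the seven ranges. The error term improves from $n^{-1/2}$ to $(\log n)/n$.

In both theorems the surface area bound comes from an exact identity, Lemma~\ref{median}(b). This lowers the constant $2I+II+\frac12\approx2.06$ to $\kappa$, and confirms Kur's conjecture that it could be improved \cite[Remark 2.7]{Kur}. We do not improve the volume constant $\kappa$, and we neither use nor reprove the lower bounds.

\section{Two elementary lemmas}

Let $\sigma$ be the uniform probability measure on the sphere $S=\partial D$. Distances on $S$ are angles, and $F(\alpha)$ is the measure of a cap of radius $\alpha$. For $\alpha<\pi/2$ the cap is a graph over $(\sin\alpha)D'$, where $D'$ is the unit ball of $\R^{n-1}$. Hence
\begin{equation}\label{cap}
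\frac{F(\alpha)}{\sin^{n-1}\alpha}
=\frac1{n|D|}\int_{D'}\frac{dz}{\sqrt{1-\|z\|^2\sin^2\alpha}}\ \ge\ \frac1{2n}
\qquad(0<\alpha<\pi/2),
\end{equation}
where the inequality holds because $D\subset D'\times[-1,1]$. This gives the standard bound on nets.

\begin{lemma}\label{net}
Let $M>2n$ be real, and define $\beta\in(0,\pi/2)$ by $\sin^{n-1}\beta=2n/M$. Then $F(\beta)\ge1/M$, and there is a set of at most $M$ points of $S$ such that every point of $S$ is within $2\beta$ of one of them.
\end{lemma}

\begin{proof}
The first claim is \eqref{cap}. For the second, take the centres of a maximal family of disjoint open caps of radius $\beta$.
\end{proof}

Call a polytope \emph{circumscribed} if it has the form $K=\{x:\langle x,u_i\rangle\le1\text{ for all }i\}$ with finitely many $u_i\in S$. Let $\varphi(\theta)$ be the distance from $\theta\in S$ to the nearest $u_i$. The set $K$ is bounded if $\varphi<\pi/2$ everywhere, and its radial function is then
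\begin{equation}\label{radial}
\rho(\theta):=\max\{t:t\theta\in K\}=\frac1{\cos\varphi(\theta)}.
\end{equation}

We compare $K$ with the ball whose radius is the median of $\rho$. This choice is akin to the balance condition for optimal polytopes in \cite[Lemma 9]{LSW}; see also \cite[Appendix A.5]{GHK}. The cone-volume formula was also used for $\delta_s$ in \cite{Kur}.

\begin{lemma}\label{median}
Let $K$ be a circumscribed polytope, let $r\in[1,\max\rho]$ be a median of $\rho$ under $\sigma$, and let $P=K/r$. Then
\[
\text{\rm(a)}\quad|K\sd rD|\le|K\sd sD|\ \text{ for all }s>0,
\qquad\qquad
\text{\rm(b)}\quad\delta_s(P)=r\,\delta_v(P).
\]
\end{lemma}

\begin{proof}
(a) In polar coordinates, $|K\sd sD|=|D|\int_S|\rho^n-s^n|\,d\sigma$, and a median minimizes the mean absolute deviation.

(b) A hyperplane meets $S$ in a set of zero area, so $\partial P\cap S=\{\rho=r\}$ is negligible. Thus $S_+=\{\rho>r\}$ and $S_-=\{\rho<r\}$ each have measure $1/2$. Up to this negligible set, $\partial(P\cup D)$ consists of $S_-$ and the part of $\partial P$ in the directions $S_+$. Likewise, $\partial(P\cap D)$ consists of $S_+$ and the part of $\partial P$ in the directions $S_-$. The spherical parts cancel in $\delta_s$.

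All facet hyperplanes of $P$ are at distance $1/r$ from the origin. So the part of $\partial P$ in the directions $S_\pm$ has area $nr$ times the volume of the cone it spans, namely $r|\partial D|\int_{S_\pm}(\rho/r)^n\,d\sigma$. Using $\sigma(S_+)=\sigma(S_-)$ once more,
\[
\delta_s(P)=r\int_{S_+}(\rho/r)^n\,d\sigma-r\int_{S_-}(\rho/r)^n\,d\sigma
=r\int_S\bigl|(\rho/r)^n-1\bigr|\,d\sigma=r\,\delta_v(P).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{A}}

\paragraph{Start from a net.}
Apply Lemma~\ref{net} with $M=N/2^{n-1}$, and put $\eta=\sin^2\beta=4(2n/N)^{2/(n-1)}$. Since $2n\le2^n\le4^{n-1}$ and $N\ge10^n$,
\[
\eta\le\tfrac4{25}\qquad\text{and}\qquad\eta\le64\,N^{-2/(n-1)}.
\]
We have $\cos2\beta=1-2\eta>0$. By \eqref{radial}, the net defines a circumscribed polytope $K_0\subset(1-2\eta)^{-1}D$ with at most $M$ facets.

\paragraph{Double.}
Put $K_{j+1}=K_j\cap U_jK_j$, where $U_j\in SO(n)$ minimizes the volume of this intersection. Each $K_j$ is circumscribed and has at most $2^jM$ facets. Since $K_n\supset D$,
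\[
\prod_{j=0}^{n-1}\frac{|K_{j+1}|}{|K_j|}=\frac{|K_n|}{|K_0|}\ge(1-2\eta)^n .
\]
So $|K_{j+1}|\ge(1-2\eta)|K_j|$ for some $j\le n-1$. The polytope $K=K_j$ has at most $N$ facets, and by the choice of $U_j$,
\[
|K\sd UK|=2\bigl(|K|-|K\cap UK|\bigr)\le4\eta|K|\qquad\text{for every }U\in SO(n).
\]

\paragraph{Average.}
Let $\rho$, $r$ and $P=K/r$ be as in Lemma~\ref{median}. In polar coordinates, $|K\sd UK|=|D|\int_S|\rho(\theta)^n-\rho(U^{-1}\theta)^n|\,d\sigma(\theta)$. Average over $U$ with respect to Haar measure. For fixed $\theta$ the point $U^{-1}\theta$ is uniform on $S$, so Lemma~\ref{median}(a) gives
\[
4\eta|K|\ \ge\ |D|\int_S\!\int_S|\rho(\theta)^n-\rho(\xi)^n|\,d\sigma(\theta)\,d\sigma(\xi)
=\int_S|K\sd\rho(\xi)D|\,d\sigma(\xi)\ \ge\ |K\sd rD|.
\]
Dividing by $|rD|$, we get $\delta_v(P)\le4\eta|P|/|D|\le4\eta\bigl(1+\delta_v(P)\bigr)$. Therefore
\[
\delta_v(P)\le\frac{4\eta}{1-4\eta}\le\frac{100}{9}\,\eta\le720\,N^{-2/(n-1)}.
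\]
Finally, $r\le(1-2\eta)^{-1}<\frac32$, so $\delta_s(P)\le\frac32\delta_v(P)$ by Lemma~\ref{median}(b). \qed

\section{Proof of Theorem \ref{B}}

We may assume that $n$ is larger than an absolute constant. Indeed, for bounded $n$ the claim is only a bound $O(N^{-2/(n-1)})$. Theorem~\ref{A} gives this for all but finitely many pairs $(n,N)$, and a cube, which has $2n\le n^n$ facets, serves for the rest.

Put $a=2/(n-1)\le1$. Choose $u_1,\dots,u_N\in S$ independently and uniformly. Let $K=\{x:\langle x,u_i\rangle\le1\text{ for all }i\}$, and let $\varphi(\theta)$ again be the distance from $\theta$ to the nearest $u_i$.

\paragraph{Step 1: there are no large holes.}
This is the usual random covering argument. Take the net of Lemma~\ref{net} with $M=n^{n-2}$. Then $\sin\beta=(2n^2)^{1/(n-1)}/n$, so $\beta=O(1/n)$. Let $G$ be the event that every net point is within $\beta$ of some $u_i$. By the union bound,
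\[
1-\Prob(G)\le Me^{-N/M}\le n^ne^{-n^2}\le1/n .
\]
On $G$ we have $\varphi\le3\beta<\pi/2$ everywhere, so $K$ is a circumscribed polytope. Let $r$ and $P=K/r$ be as in Lemma~\ref{median}. Then $1\le r\le1/\cos3\beta=1+O(n^{-2})$. By Lemma~\ref{median}(b), it therefore suffices to bound $\delta_v(P)$ for one outcome in $G$.

\paragraph{Step 2: compare with an exponential variable.}
The function
\[
T(\alpha)=-N\log_2\bigl(1-F(\alpha)\bigr)
\]
is an increasing bijection from $[0,\pi)$ to $[0,\infty)$, and $\Prob(\varphi(\theta)>\alpha)=(1-F(\alpha))^N=2^{-T(\alpha)}$. So for each $\theta$, the variable $\tau(\theta)=T(\varphi(\theta))$ satisfies
\begin{equation}\label{law}
\Prob\bigl(\tau(\theta)>t\bigr)=2^{-t}\qquad(t\ge0).
\end{equation}
Define $\alpha_0$ by $T(\alpha_0)=1$. Since $T\ge NF$, we have $F(\alpha_0)\le1/N\le F(\beta)$. Hence $\alpha_0\le\beta$, and \eqref{cap} gives $\sin^2\alpha_0\le(2n/N)^a$.

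The integral in \eqref{cap} increases with $\alpha$, and $-\log_2(1-x)/x$ increases with $x$. Thus $T(\alpha)/\sin^{n-1}\alpha$ is increasing on $(0,\pi/2)$. Comparing its values at $\alpha$ and $\alpha_0$ shows that $(\sin\alpha/\sin\alpha_0)^{n-1}$ lies between $1$ and $T(\alpha)$. Raising to the power $a$, we obtain
\begin{equation}\label{key}
|\sin^2\alpha-\sin^2\alpha_0|\le(2n/N)^a\,|T(\alpha)^a-1|\qquad(0\le\alpha<\pi/2).
\end{equation}

\paragraph{Step 3: integrate.}
By \eqref{radial}, on $G$ we have $\rho^n=f(\sin^2\varphi)$, where $f(y)=(1-y)^{-n/2}$. On $[0,\sin^23\beta]$ this function has Lipschitz constant
\[
L=\frac n2(\cos3\beta)^{-n-2}=\frac{1+O(1/n)}{a}.
\]
Use $r\ge1$, then Lemma~\ref{median}(a) with $s=1/\cos\alpha_0$, and then \eqref{key}. On $G$ this gives
\[
\delta_v(P)\le\frac{|K\sd rD|}{|D|}\le\int_S\bigl|f(\sin^2\varphi)-f(\sin^2\alpha_0)\bigr|\,d\sigma\le L\,(2n/N)^a\,W,
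\]
where $W=\int_S|\tau^a-1|\,d\sigma$. The variable $W\ge0$ is defined on the whole probability space. By Fubini's theorem and \eqref{law},
\[
\E W=a\int_0^1t^a\,\frac{1-2^{-t}}t\,dt+a\int_1^\infty t^a\,\frac{2^{-t}}t\,dt\le a(\kappa+a).
\]
Here we used $t^a\le1$ in the first integral, and $t^a\le1+at$ and $\int_1^\infty2^{-t}dt<1$ in the second. Some outcome in $G$ has $W\le\E W/\Prob(G)$. For that outcome,
\[
\delta_v(P)\le\frac{La}{\Prob(G)}\,(2n)^a(\kappa+a)\,N^{-a}
=\Bigl(\kappa+O\Bigl(\frac{\log n}n\Bigr)\Bigr)N^{-2/(n-1)},
\]
as required. \qed

\paragraph{The tiling constant.}
Kur's bound on the Laguerre--Dirichlet--Voronoi constant follows as in \cite{Kur}. Ludwig \cite{Lu} proved that
\[
\lim_{N\to\infty}N^{2/(n-1)}\min_P|P\sd D|=\tfrac12\,\mathrm{ldiv}_{n-1}\,|\partial D|^{(n+1)/(n-1)},
\]
where the minimum is over polytopes with at most $N$ facets. Since $|\partial D|=n|D|$ and $|\partial D|^{2/(n-1)}=(2\pi e+o(1))/n$, Theorem~\ref{B} gives $\mathrm{ldiv}_{n-1}\le\kappa/(\pi e)+o(1)$.

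\end{document}
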